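\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{de}[thm]{Definition}

\begin{document}

\begin{center}
{\Large\bf On Irreducible Modules in Orbifold Theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $G$ be a finite group acting faithfully on a simple vertex operator algebra $V.$ An elementary proof is given of the theorem of Dong, Ren and Xu that, for regular $V^G,$ each irreducible $V^G$-module is contained in an irreducible $g$-twisted $V$-module with $g\in G.$ Neither modular invariance nor tensor category theory is used. Moreover, the theorem is shown to hold with no assumption on $V^G$ if admissible twisted modules are allowed.
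\end{abstract}

\section{Introduction}

This paper is about the classification of irreducible modules in orbifold theory. Let $V$ be a simple vertex operator algebra and $G$ a finite subgroup of ${\rm Aut}(V).$ A $g$-twisted $V$-module with $g\in G$ restricts to a module for the fixed point subalgebra $V^G.$ The main theorem of Dong, Ren and Xu \cite[Theorem 3.3]{DRX} says that these restrictions contain all the irreducible $V^G$-modules when $V^G$ is regular.

We know of two proofs, and both rest on deep results. The proof in \cite{DRX} computes the $S$-transform of the vacuum trace function of $V^G$ in two ways. It needs the modular invariance theorems of \cite{Z} and \cite{DLM3}, the $g$-rationality of $V,$ and the nonvanishing of the vacuum row of the $S$-matrix, which comes from Huang's proof of the Verlinde conjecture \cite{H}. The other proof goes back to Kirillov \cite{K}, and McRae \cite{M} removed its semisimplicity and rigidity assumptions. It induces modules from $V^G$ to $V,$ and needs the tensor product theory of Huang, Lepowsky and Zhang together with the theory of algebras in the resulting category. The recent theorem on twisted sectors in \cite{R} is also obtained this way.

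The proof given here uses locality and associativity of vertex operators, and linear differential equations with constant coefficients. We extend a matrix coefficient of an irreducible $V^G$-module $W$ to a functional $\phi$ on $V$ by averaging over $G.$ We show that the correlation functions of $\phi$ continue analytically, that their monodromy splits $\phi$ as $\sum_{g\in G}\phi_g,$ and that their pole orders at the origin are bounded. Each $\phi_g$ then generates a $g$-twisted module inside the dual space $V^*,$ and one of these contains $W.$ Regularity enters only at the end, to make the weight spaces finite dimensional. So we also obtain a theorem for arbitrary simple $V,$ which appears to be new.

Several ideas come from earlier work. The closest is Riesen's paper \cite{R} on associated varieties of orbifolds. The equations for partial translations, the two averaging identities and the auxiliary pairs of fields in Section 3.1 all appear there, applied to a $C_2$-quotient instead of a module. The form of the first identity used here is known from the proof of Noether's bound by Fogarty and Benson \cite{F}. The modules in Section 2.3 are a variant of the regular representations of Li \cite{L3} and Li and Sun \cite{LS}. Lemma \ref{galois} and Proposition \ref{split} are modeled on the Galois theory of commutative rings \cite{CHR}, and the formula for $\phi_g$ is the counterpart of the projections onto twisted sectors in \cite{KO}, \cite{M}. Everything we need from these sources is proved below.

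Section 2 lists the standard facts that we quote and constructs twisted modules in $V^*.$ Section 3 establishes the three properties of $\phi.$ The classification is deduced in Section 4.

\section{Preliminary}

Throughout, $V$ is a simple vertex operator algebra, $G$ is a subgroup of ${\rm Aut}(V)$ of finite order $n,$ and $V^*$ is the full linear dual of $V.$

\subsection{Basics}

Our conventions are those of \cite{DRX}. For $g\in G$ of order $T$ put $V^r=\{a\in V\mid ga=e^{-2\pi{\rm i}r/T}a\}.$ A {\em weak $g$-twisted $V$-module} is a space $M$ with operators $Y_M(a,z):M\to z^{-r/T}M((z)),$ linear in $a\in V^r,$ such that $Y_M(\one,z)={\rm id}$ and
\begin{multline}\label{jacobi}
z_0^{-1}\delta\Big(\frac{z_1-z_2}{z_0}\Big)Y_M(a,z_1)Y_M(b,z_2)
-z_0^{-1}\delta\Big(\frac{z_2-z_1}{-z_0}\Big)Y_M(b,z_2)Y_M(a,z_1)\\
=z_1^{-1}\delta\Big(\frac{z_2+z_0}{z_1}\Big)\Big(\frac{z_2+z_0}{z_1}\Big)^{r/T}Y_M(Y(a,z_0)b,z_2).
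\end{multline}
It is {\em admissible} if it has a $\frac1T\Z_{\ge0}$-grading in which $a_m$ has degree $\wt a-m-1.$ It is a {\em $g$-twisted $V$-module} if $L(0)$ is diagonalizable with finite dimensional eigenspaces and its eigenvalues are bounded below in each coset of $\frac1T\Z.$ A vertex operator algebra is {\em regular} if all its weak modules are direct sums of irreducible modules. In CFT type this is the same as being rational and $C_2$-cofinite \cite{ABD}.

Besides the basic calculus of vertex operators \cite{FHL} we use four standard facts. The last is needed only for Theorem \ref{main}.
\begin{enumerate}
\item[(F1)] The operators $Y[a,t]=Y(e^{tL(0)}a,e^t-1)=\sum_m a[m]t^{-m-1}$ define a vertex algebra structure on $V$ isomorphic to the given one \cite{Z}. Clearly $G$ preserves it.
\item[(F2)] The submodule generated by a vector $w$ of a weak twisted module is spanned by the vectors $a_mw.$ This follows from weak associativity; see \cite{DM}, \cite{L1}.
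\item[(F3)] Every irreducible $G$-module occurs in $V$ \cite{DM}, \cite{DLM1}. Equivalently, the elements of $G$ are linearly independent operators on $V.$
\item[(F4)] A regular vertex operator algebra has finitely many irreducible modules \cite{DLM2}, and the spaces of intertwining operators among them are finite dimensional \cite{L2}, \cite{ABD}.
\end{enumerate}

\begin{lem}\label{galois}
There are finitely many $b_p,c_p\in V$ and $m_p\in\Z$ such that $\sum_pc_p[m_p]gb_p=\delta_{g,1}\one$ for all $g\in G.$
\end{lem}
\begin{proof}
By (F2), the vectors $(c[m]gb)_{g\in G}$ with $b,c\in V$ and $m\in\Z$ span a submodule $I$ of the direct sum of $n$ copies of the irreducible module $(V,Y[\ ]).$ If $I$ were proper, Schur's lemma would give scalars $\lambda_g,$ not all zero, with $\sum_g\lambda_gx_g=0$ for all $(x_g)\in I.$ Taking $c=\one$ and $m=-1$ contradicts (F3). So $I$ contains $(\delta_{g,1}\one)_{g\in G}.$
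\end{proof}

We fix these vectors, and an integer $N\ge0$ such that $(gc_p)[m]hb_p=0$ for all $p,$ all $g,h\in G$ and all $m\ge N.$

\subsection{Correlation functions}

We use variables $t_1,t_2,\dots$ and write $z_j=e^{t_j}.$ Let $v\in V,$ and let $E\subset V$ be a finite dimensional $G$-stable subspace containing all $b_p,c_p.$ Any finite set of vectors lies in such an $E.$ Choose $L\ge0$ with $a[m]a'=a[m]v=0$ for $a,a'\in E$ and $m\ge L,$ and set
\begin{equation}\label{delta}
\Delta=\prod_{j=1}^k(z_j-1)^L\prod_{1\le i<j\le k}(z_i-z_j)^L,\qquad d=\deg\Delta=Lk(k+1)/2.
\end{equation}
Let $\psi\in V^*$ and $\tau=a_1\otimes\cdots\otimes a_k\in E^{\otimes k}.$ By locality, $\Delta\,\psi(Y[a_1,t_1]\cdots Y[a_k,t_k]v)$ lies in $\C[[t_1,\dots,t_k]].$ Its quotient by $\Delta$ in the field of fractions is the {\em correlation function}
$$\psi(\tau;v)=\psi(a_1,\dots,a_k;v).$$
It is independent of $E$ and $L,$ and extends linearly in $\tau.$ We say that $a_j$ occupies {\em slot} $j.$ The slots may be permuted along with their variables, and a slot occupied by $\one$ may be deleted. As Laurent series in $x,$
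\begin{align}
\psi(a_1,\dots,a_k;v)|_{t_1=t_2+x}&=\psi(Y[a_1,x]a_2,a_3,\dots,a_k;v),\label{ope}\\
\psi(a_1,\dots,a_k;v)|_{t_k=x}&=\psi(a_1,\dots,a_{k-1};Y[a_k,x]v).\label{rec}
\end{align}
By induction on $k,$ any family of functions satisfying (\ref{rec}) consists of the correlation functions of its member with $k=0.$

If an expression $F(c,b)$ has the letter $c$ in slot $i$ and the letter $b$ in slot $j,$ we define its {\em contraction}
$$CF(c,b)=\sum_p\Res_x x^{m_p}F(c_p,b_p)|_{t_i=t_j+x}.$$
Lemma \ref{galois} and (\ref{ope}) give
\begin{equation}\label{contract}
C\psi(c,gb,\tau;v)=\delta_{g,1}\psi(\tau;v).
\end{equation}

An {\em exponential polynomial} is a finite sum $f=\sum_{\xi\in\Q^k}q_\xi(t)z^\xi,$ where $q_\xi\in\C[t_1,\dots,t_k]$ and $z^\xi=e^{\xi\cdot t}.$ Its {\em exponents} are the $\xi$ with $q_\xi\ne0.$ Let $R$ be the ring obtained from the exponential polynomials by inverting all $z_j-1$ and $z_i-z_j.$ Its elements are meromorphic functions of the $t_j.$ An element independent of $t_j$ can be written without $t_j,$ as one sees by expanding at $t_j=0.$ Let $\sigma_j$ be the automorphism $t_j\mapsto t_j+2\pi{\rm i}$ of $R.$ {\em Writing $\sigma a$ in slot $j$ means that we put $a$ in that slot and apply $\sigma_j$ to the resulting function.}

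For $\eta\in\Z_{\ge0}^k$ let $\nu_\eta(f)$ be the minimum of $\eta\cdot\xi$ over the exponents of $f,$ with $\nu_\eta(0)=\infty.$ This extends to a valuation on $R.$ It is invariant under the $\sigma_j,$ and
\begin{equation}\label{val}
\nu_\eta(z_j-1)=0,\qquad\nu_\eta(z_i-z_j)=\min(\eta_i,\eta_j).
\end{equation}
When $\eta$ is the indicator vector $1_S$ of a set $S$ of slots we write $\nu_S.$ It is the order of vanishing as the $z_j$ with $j\in S$ tend to $0$ together.

\begin{lem}\label{expand}
Let $f\in R.$

(1) The coefficients of $f|_{t_i=t_j+x}$ lie in $R.$ If $\eta_i=\eta_j,$ their valuations $\nu_\eta$ are at least $\nu_\eta(f).$

(2) If the numerator of $f$ is a $\C$-linear combination of the $z^\xi,$ then $f$ has an expansion $\sum_sf_sz_k^s$ at $z_k=0,$ with $f_s\in R$ independent of $t_k.$ For $k\notin S$ we have $\nu_S(f_s)\ge\nu_{S\cup\{k\}}(f)-s.$
\end{lem}
\begin{proof}
Both assertions are clear for numerators and are inherited by products. For the inverses of the factors in (\ref{val}) they follow from the geometric series.
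\end{proof}

Two expansions of the kinds $t_i=t_j+x,$ $t_j=x,$ $z_j\to0$ commute when they involve disjoint sets of variables, because each denominator then becomes a unit times a power of one of the two expansion parameters. They also commute with the shifts of the other variables, and the expansion $t_i=t_j+x$ turns $\sigma_i\sigma_j$ into $\sigma_j.$

\subsection{Twisted modules in the dual space}

\begin{de}
A functional $\psi\in V^*$ has {\em type $g$} if its correlation functions lie in $R$ and satisfy $\psi(\sigma a,\tau;v)=\psi(ga,\tau;v).$ It has {\em bound $l$} if $\nu_S(\psi(\tau;v))\ge-l$ for all $\tau,$ $v$ and $S.$ We denote by $\D_g$ the space of functionals of type $g$ which have a bound.
\end{de}

Taking $S=\emptyset$ shows that only $0$ has a negative bound.

\begin{rem}\label{rational}\rm
Let $\psi$ have type $g$ and let $a_j\in V^{r_j}.$ Then $\prod_jz_j^{r_j/T}\cdot\psi(a_1,\dots,a_k;v)$ is fixed by every $\sigma_j.$ Its numerator is therefore a Laurent polynomial in the $z_j,$ and it is a rational function of the $z_j.$ By (\ref{ope}) and (\ref{rec}), its pole orders along $z_i=z_j$ and $z_j=1$ are at most those of $Y[a_i,x]a_j$ and $Y[a_j,x]v.$
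\end{rem}

For $\psi\in\sum_g\D_g$ define $a(s)\psi\in V^*$ by expanding at $z=0$:
\begin{equation}\label{action}
\psi(a;v)=\sum_s(a(s)\psi)(v)z^s.
\end{equation}

\begin{prop}\label{dual}
The formula $Y_\D(z^{L(0)}a,z)=\sum_sa(s)z^s$ makes $\D_g$ a weak $g$-twisted $V$-module. If $\psi\in\D_g$ has bound $l,$ then $a(s)\psi$ has bound $l+s.$ The sum $\D=\sum_{g\in G}\D_g$ is direct.
\end{prop}
\begin{proof}
The coefficients of $z_{k+1}^s$ in the functions $\psi(a_1,\dots,a_k,a;v)$ satisfy (\ref{rec}), so they are the correlation functions of $a(s)\psi.$ Hence $a(s)\psi$ has type $g,$ and it has bound $l+s$ by Lemma \ref{expand}(2). In particular it vanishes for $s<-l.$ By Remark \ref{rational}, $Y_\D(a,z)\psi\in z^{-r/T}\D_g((z))$ for $a\in V^r.$ Clearly $Y_\D(\one,z)={\rm id}.$

For homogeneous $a\in V^r$ and $b\in V^{r'}$ put $f=z_1^{-\wt a}z_2^{-\wt b}\psi(a,b;v).$ By the previous paragraph, the values of $Y_\D(a,z_1)Y_\D(b,z_2)\psi$ and $Y_\D(b,z_2)Y_\D(a,z_1)\psi$ at $v$ are the expansions of $f$ for $|z_2|<|z_1|<1$ and for $|z_1|<|z_2|<1.$ By (\ref{ope}) with $z_0=z_2(e^x-1),$ the value of $Y_\D(Y(a,z_0)b,z_2)\psi$ is the expansion of $f(z_2+z_0,z_2)$ for $|z_0|\ll|z_2|\ll1.$ Since $z_1^{r/T}z_2^{r'/T}f$ is a power series divided by a power of $z_1z_2(z_1-z_2),$ the three-term delta function identity gives (\ref{jacobi}).

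Finally, suppose $\sum_g\psi_g=0$ with $\psi_g\in\D_g.$ By (\ref{contract}), for each $h\in G,$
$$0=C\sum_g\psi_g(c,\sigma h^{-1}b;v)=\sum_gC\psi_g(c,gh^{-1}b;v)=\psi_h(v).$$
So the sum is direct.
\end{proof}

\section{Matrix coefficients of $V^G$-modules}

Fix an irreducible $V^G$-module $W=\bigoplus_{m\ge0}W_{\lambda+m}$ and $0\ne w\in W_\lambda.$ Choose $w'\in W^*$ vanishing on $W_{\lambda+m}$ for $m>0,$ with $\langle w',w\rangle=1.$ Put $P=\frac1n\sum_{g\in G}g$ and define
$$\Phi_y(v)=\langle w',Y_W(Pv,1)y\rangle\quad(y\in W,\ v\in V),\qquad\phi=\Phi_w.$$
Then $\phi(\one)=1.$ In this section we prove that $\phi\in\D.$

Let $u\in V^G.$ Since $P$ commutes with the modes of $u,$ commutativity and associativity for $W$ show that $\Phi_y(u;v)$ is a rational function of $z$ with poles only at $0,1,\infty.$ Its expansions at $0$ and $\infty$ are, respectively,
\begin{equation}\label{two}
\langle w',Y_W(Pv,1)Y_W(z^{L(0)}u,z)y\rangle,\qquad
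\langle w',Y_W(z^{L(0)}u,z)Y_W(Pv,1)y\rangle.
\end{equation}
For $y=w$ the first has no negative powers of $z$ and the second has no positive powers, because $\lambda$ is the lowest weight. Thus
\begin{equation}\label{top}
\phi(u;v)\in\C[(z-1)^{-1}]\qquad(u\in V^G,\ v\in V).
\end{equation}
This is the only property of $\phi$ used in the rest of the section.

\subsection{Differential equations}

Fix $E$ and $v,$ with $\Delta$ and $d$ as in (\ref{delta}). For $\tau\in E^{\otimes k}$ put $f_\tau=\Delta\,\phi(\tau;v)\in\C[[t_1,\dots,t_k]].$ For a set $S$ of slots and $h\in G,$ let $h_S$ act as $h$ on each tensor factor in $S$ and trivially on the others. Call $\tau$ {\em $S$-invariant} if it is fixed by all $h_S.$ Set
$$\partial_j=\frac{\partial}{\partial t_j},\qquad D_S=\prod_{m=\nu_S(\Delta)}^{d}\Big(\sum_{j\in S}\partial_j-m\Big).$$

\begin{lem}\label{pde}
If $S\ne\emptyset$ and $\tau$ is $S$-invariant, then $D_Sf_\tau=0.$
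\end{lem}
\begin{proof}
We may assume that $S=\{1,\dots,s\}$ and $\tau=\tau'\otimes a_{s+1}\otimes\cdots\otimes a_k$ with $\tau'\in(E^{\otimes s})^G.$ Write $\Delta=\Delta_1\Delta_2\Delta_3,$ where $\Delta_1$ collects the factors $z_i-z_j$ with $i<j\le s$ and $\Delta_2$ collects the factors free of $z_1,\dots,z_s.$ Note that $\deg\Delta_1=\nu_S(\Delta).$ Let $\mathcal Y(t_1,\dots,t_s)$ be the image of $\tau'$ under the linear map $a_1\otimes\cdots\otimes a_s\mapsto\Delta_1Y[a_1,t_1]\cdots Y[a_s,t_s].$ Then
$$u=\mathcal Y(t_1,\dots,t_s)\one,\qquad v'=\Delta_2Y[a_{s+1},t_{s+1}]\cdots Y[a_k,t_k]v$$
are power series, and the coefficients of $u$ lie in $V^G.$ Associativity gives $\mathcal Y(x+t_1,\dots,x+t_s)=e^{\nu_S(\Delta)x}Y[u,x].$ Hence, in $\C((x))[[t_1,\dots,t_k]],$
$$f_\tau(x+t_1,\dots,x+t_s,t_{s+1},\dots,t_k)=q(e^x)\,\phi(Y[u,x]v'),$$
where $q(z)=z^{\nu_S(\Delta)}\Delta_3(zz_1,\dots,zz_s,z_{s+1},\dots,z_k)$ has degree at most $d$ in $z.$

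Take the coefficient of a monomial in $t_1,\dots,t_k.$ By (\ref{top}), the right side gives a rational function of $z=e^x$ whose only possible finite pole is $z=1.$ It vanishes to order at least $\nu_S(\Delta)$ at $0$ and is $O(z^d)$ at $\infty.$ The left side shows that it has no pole at $z=1.$ So it is a linear combination of the $e^{mx}$ with $\nu_S(\Delta)\le m\le d.$ Apply $\prod_m(\partial/\partial x-m)$ and set $x=0.$
\end{proof}

\begin{prop}\label{finite}
All correlation functions of $\phi$ lie in $R.$ For fixed $E$ and $v$ there is a constant $A$ such that $\nu_S(\phi(\tau;v))\ge-Ak^3$ for all $k\ge1,$ all $\tau\in E^{\otimes k}$ and all $S.$
\end{prop}
\begin{proof}
A {\em block} of a pure tensor is a set of $n-1$ slots occupied by vectors $(1-g)e_g$ with $e_g\in E,$ one for each $g\ne1.$ By (\ref{contract}), $\phi(\tau;v)=C\phi(c,(1-g)b,\tau;v)$ for $g\ne1.$ Use this $n+1$ times for each $g\neq 1,$ adding $2(n^2-1)$ slots outside $S.$ By Lemma \ref{expand}(1), it suffices to treat pure tensors $\tau$ with $n+1$ disjoint blocks.

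For any vectors $e_g\in E$ $(g\in G)$ we have
$$\sum_{h\in G}\bigotimes_{g\in G}(h-g)e_g=0,\qquad
\sum_{h\in G}he_1\otimes\bigotimes_{g\ne1}(h-g)e_g=e_1\otimes\bigotimes_{g\ne1}(1-g)e_g,$$
since a factor with $g=h$ vanishes. Multiply out the left sides. The terms in which $h$ is chosen exactly in the slots of a set $S$ add up to an $S$-invariant tensor. In the first identity $S=\emptyset$ contributes $\pm n\bigotimes_gge_g,$ which is an arbitrary pure tensor. We conclude:
\begin{enumerate}
\item[(a)] For any set $J$ of $n$ slots, $\tau$ is a sum of $S$-invariant tensors with $\emptyset\ne S\subset J.$
\item[(b)] For any block $B$ and any slot $j\notin B,$ $\tau$ is a sum of $S$-invariant tensors with $j\in S\subset B\cup\{j\}.$
\end{enumerate}
By Lemma \ref{pde}, $f_\tau$ is killed by $\prod_SD_S,$ where $S$ runs over any one of these families. Regard these products as polynomials in $\partial_1,\dots,\partial_k,$ and let $Z\subset\C^k$ be their common zero set. It is a finite union of affine subspaces defined over $\Q.$

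Let $\xi\in Z.$ Each family contains a set $S$ with $\sum_{i\in S}\xi_i\in\{0,\dots,d\}.$ By (a), at most $n-1$ slots $i$ have ${\rm Re}\,\xi_i>d.$ Given $j,$ one of the $n+1$ blocks avoids these slots and $j,$ and then (b) gives ${\rm Re}\,\xi_j\ge-nd.$ So $Z$ contains no complex line, and it is a finite subset of $\Q^k.$

By the Nullstellensatz, for each $j$ a power of $\prod_{\xi\in Z}(\partial_j-\xi_j)$ kills $f_\tau.$ Thus $f_\tau$ is an exponential polynomial, and all coordinates of its exponents are at least $-nd.$ It follows that $\phi(\tau;v)=f_\tau/\Delta$ lies in $R$ and has $\nu_S\ge-knd-d.$ Since $d=Lk(k+1)/2,$ the proof is complete.
\end{proof}

\subsection{Monodromy}

\begin{prop}\label{split}
We have $\phi=\sum_{g\in G}\phi_g,$ where $\phi_g$ has type $g$ and
\begin{equation}\label{proj}
\phi_g(\tau;v)=C\phi(\sigma c,gb,\tau;v).
\end{equation}
\end{prop}
\begin{proof}
If $\tau$ is $S$-invariant, then by Lemma \ref{pde} the meromorphic function $f_\tau(t+x1_S)$ is a polynomial in $e^x.$ So $\phi(\tau;v)$ is fixed by $\prod_{j\in S}\sigma_j.$ In particular,
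\begin{equation}\label{period}
\sum_{h\in G}\phi(\sigma c,hb,c',hg^{-1}b',ha,\tau;v)
=\sum_{h\in G}\phi(\sigma c,\sigma hb,c',\sigma hg^{-1}b',\sigma ha,\tau;v)
\end{equation}
for all vectors $a,b,c,b',c'$ and all $\tau.$ Put
$$F_g(\tau;v)=C\phi(\sigma c,gb,\tau;v),\qquad F'_g(\tau;v)=C\phi(c',\sigma g^{-1}b',\tau;v).$$
Besides the variables of $\tau,$ these may depend on the variable of $b$ and of $b',$ respectively. Contract both pairs $(c,b)$ and $(c',b')$ in (\ref{period}). By (\ref{contract}), the second pair forces $h=g$ on the left, and the first pair forces $h=1$ on the right. Hence
$$F_g(ga,\tau;v)=F'_g(\sigma a,\tau;v).$$
The two sides have different extra variables, so neither depends on its extra variable. Taking $a=\one$ gives $F_g=F'_g.$ The functions $F_g$ inherit (\ref{rec}) from $\phi,$ so they are the correlation functions of some $\phi_g\in V^*.$ The last display now says that $\phi_g$ has type $g.$ Finally, $\sum_ggb$ is invariant, so
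$$\sum_g\phi_g(v)=\sum_gC\phi(\sigma c,\sigma gb;v)=\phi(v),$$
as required.
\end{proof}

\subsection{A uniform bound}

The estimate in Proposition \ref{finite} depends on $E,$ $v$ and $k.$ We remove this dependence by showing that two more slots would double any excess of the pole order over $N.$

\begin{prop}\label{bound}
The functionals $\phi$ and $\phi_g$ have bound $N.$ In particular, $\phi_g\in\D_g.$
\end{prop}
\begin{proof}
By (\ref{proj}) and Lemma \ref{expand}(1) it is enough to treat $\phi.$ Fix $E$ and $v,$ and let $\mu_k$ be the infimum of $\nu_S(\phi(\tau;v))$ over all $\tau\in E^{\otimes k}$ and all $S.$ Given $\tau$ and $S,$ put
$$H_p=\sum_{h\in G}\phi(c_p,hb_p,h_S\tau;v),$$
and call the two new slots $\alpha$ and $\beta.$ By (\ref{contract}),
\begin{equation}\label{recover}
\phi(\tau;v)=\sum_p\Res_xx^{m_p}H_p|_{t_\alpha=t_\beta+x}.
\end{equation}
By Proposition \ref{split} and Remark \ref{rational} we can write
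$$H_p=\frac{f}{(z_\alpha-z_\beta)^NQ},$$
where $f$ is an exponential polynomial and $Q$ is a product of factors $z_j-1$ and $z_i-z_j$ with $\{i,j\}\ne\{\alpha,\beta\}.$ For the same reason $\Delta H_p$ is an exponential polynomial, with $\Delta$ now formed for $k+2$ slots. It is killed by $D_{S\cup\{\beta\}},$ by Lemma \ref{pde}. Therefore
$$\nu_{S\cup\{\beta\}}(H_p)\ge0,\qquad\nu_{S\cup\{\alpha\}}(H_p)\ge\mu_{k+2},$$
the second inequality being the definition of $\mu_{k+2}.$

Let $\eta=1_{S\cup\{\alpha\}}+1_{S\cup\{\beta\}}.$ The difference $\nu_\eta-\nu_{S\cup\{\alpha\}}-\nu_{S\cup\{\beta\}}$ is nonnegative on nonzero exponential polynomials. By (\ref{val}), it is $0$ on each factor of $Q$ and $1$ on $z_\alpha-z_\beta.$ So $\nu_\eta(H_p)\ge\mu_{k+2}-N.$

Now $\eta_\alpha=\eta_\beta,$ and $\eta=2\cdot1_S$ on the original slots. Thus (\ref{recover}) and Lemma \ref{expand}(1) give $2\nu_S(\phi(\tau;v))\ge\mu_{k+2}-N.$ Taking the infimum,
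$$\mu_{k+2}+N\le2(\mu_k+N).$$
If $\mu_k+N<0$ for some $k,$ then $\mu_{k+2j}\le2^j(\mu_k+N)$ tends to $-\infty$ exponentially in $j.$ This contradicts the bound $\mu_{k+2j}\ge-A(k+2j)^3$ of Proposition \ref{finite}. Hence $\mu_k\ge-N$ for all $k.$
\end{proof}

\section{Classification of irreducible $V^G$-modules}

We first give the result which needs no hypothesis on $V^G.$

\begin{thm}\label{general}
Let $V$ be a simple vertex operator algebra and $G$ a finite subgroup of ${\rm Aut}(V).$ Each irreducible $V^G$-module $W$ embeds in an irreducible admissible $g$-twisted $V$-module $M$ for some $g\in G.$
\end{thm}
\begin{proof}
By Propositions \ref{split} and \ref{bound}, $\Phi_w=\phi$ lies in the weak $V^G$-module $\D=\bigoplus_g\D_g.$ Whenever $\Phi_y\in\D,$ comparing (\ref{action}) with the first series in (\ref{two}) gives
$$Y_\D(u,z)\Phi_y=\Phi_{Y_W(u,z)y}\qquad(u\in V^G).$$
Since $w$ generates $W,$ the map $y\mapsto\Phi_y$ is a $V^G$-homomorphism from $W$ to $\D.$ Choose $g$ with $\phi_g\ne0.$ Projection to $\D_g$ embeds $W$ in $\D_g$ and sends $w$ to $\phi_g.$

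Let $\widetilde M$ be the $V$-submodule of $\D_g$ generated by $\phi_g.$ By (F2) it is spanned by the vectors $a(s)\phi_g$ with $s\in\frac1T\Z.$ Such a vector has $L(0)$-weight $\lambda+s,$ and it vanishes if $s<-N.$ So $\widetilde M$ and all its quotients are admissible. By Zorn's lemma there is a submodule maximal among those not containing $\phi_g.$ The quotient $M$ is irreducible. The map $W\to M$ is nonzero on $w,$ and hence injective.
\end{proof}

The theorem of \cite{DRX} follows.

\begin{thm}\label{main}
Suppose in addition that $V^G$ is regular. Then each irreducible $V^G$-module $W$ is a direct summand of an irreducible $g$-twisted $V$-module for some $g\in G.$
\end{thm}
\begin{proof}
Take $W\subset M$ as in Theorem \ref{general}. By regularity, $V$ and $M$ are direct sums of irreducible $V^G$-modules, so $W$ is a summand of $M.$ By (F4) there are finitely many irreducible $V^G$-modules $X.$ It remains to show that each has finite multiplicity in $M,$ for then the weight spaces of $M$ are finite dimensional.

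Each $X$ has finite multiplicity in $V,$ since the weight spaces of $V$ are finite dimensional. So by (F4) the space of $V^G$-intertwining operators of type $\binom{X}{V\ W}$ is finite dimensional. The map $f\mapsto f\circ Y_M(\cdot,z)|_W$ sends $\Hom_{V^G}(M,X)$ into this space. It is injective because, by (F2), the coefficients of the series $Y_M(a,z)w$ span $M.$ The proof is complete.
\end{proof}

\begin{rem}\rm
In \cite[Theorem 3.3]{DRX} the summand is given a label. The stabilizer $G_M$ of $M$ acts projectively on $M,$ and $M=\bigoplus_\chi U_\chi\otimes M_\chi,$ where the $U_\chi$ are the simple modules of the corresponding twisted group algebra. Miyamoto and Tanabe \cite{MT} showed that the multiplicity spaces $M_\chi$ of any irreducible twisted module are irreducible $V^G$-modules. So Theorem \ref{main} says exactly that $W\cong M_\chi$ for some $M$ and $\chi.$ We have used neither self-duality of $V^G$ nor positivity of conformal weights.
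\end{rem}

\end{document}
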